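\documentclass[pra,10pt,amsmath,twocolumn,floatfix,eqsecnum]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\bk}[1]{\left(#1\right)}
\newcommand{\Bk}[1]{\left[#1\right]}
\newcommand{\BK}[1]{\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}
\title{Exact photon cost of tracking a diffusing optical phase
and optimal multipass phase-locked loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tracking of a phase that diffuses at rate $\kappa$, given
a mean photon flux $\N$ through a lossless sample, with every pass
counted. For trackers that use arbitrary quantum probes and
measurements but store their data classically, we find the minimum
real-time error exactly, as a variational formula valid at every flux.
The minimum is approached by a homodyne phase-locked loop with coherent
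light and a multipass phase detector. At high flux, a single ring
cavity gives a mean-square error below $0.718(\kappa/\N)^{2/3}$ in real
time and below $0.377(\kappa/\N)^{2/3}$ after smoothing. We also prove
that no tracker, even one with unlimited quantum memory, can bring
these constants below $0.434$ and $0.139$. The published upper and
lower constants of this stochastic Heisenberg limit differ by a factor
of 22. Ours differ by factors of 1.7 and 2.7.
\end{abstract}

\maketitle

\section{Introduction}
How many photons per second are needed to follow a randomly moving
phase to a given accuracy? The standard test case is a Wiener phase
with diffusion rate $\kappa$, probed with mean photon flux $\N$. Berry
and Wiseman showed that adaptive homodyne detection of a coherent beam
gives the mean-square error $(\kappa/\N)^{1/2}/2$ \cite{bw2002}. Tsang,
Shapiro, and Lloyd identified this scheme as a Kalman-Bucy phase-locked
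loop, extended it to linear state-variable models, and halved the error
by smoothing \cite{tsl}. Their analysis is linearized, requires
$\N\gg\kappa$, and leaves open the best use of nonclassical light.

Later work settled the best scaling. Starting from the waveform
Cram\'er-Rao bound \cite{twc}, Berry, Hall, and Wiseman obtained a
stochastic Heisenberg limit of the form $c(\kappa/\N)^{2/3}$ for a
class of Gaussian beams \cite{bhw}. Berry, Tsang, Hall, and Wiseman
proved it for arbitrary beams \cite{bthw}. For a Wiener phase, their
formulas give the lower bound $c=0.0365$ and the achievable value
$c=0.807$, the latter using nonclassical pulses, canonical phase
measurements, and delayed estimates. Simulations of real-time tracking
with squeezed beams gave $c\approx1$ \cite{bw2006,bhw}. Dinani and
Berry refined those simulations without beating the pulsed value for
this process, and posed the problem of closing the gap and finding the
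best measurement \cite{dinani}. Recently Roda-Salichs, Ko\l{}ody\'nski,
and Calsamiglia bounded the errors of all adaptive strategies in the
presence of loss \cite{roda}. Their bound tends to zero with the loss,
so it does not constrain $c$.

In this paper we find the best real-time measurement within a large
class of quantum strategies, and we limit what any other strategy can
gain. Section~\ref{model} defines the problem. In Sec.~\ref{cost} we
derive a lower bound on the flux from the shape of the posterior
density. In Sec.~\ref{design} we construct a phase-locked loop that
meets this bound. This gives our main result, Eq.~(\ref{main}), which
involves no linearization or threshold condition. Section~\ref{smooth}
treats smoothing. In Sec.~\ref{memory} we allow quantum memory and
prove lower bounds for all strategies. The resulting constants are
collected in Table~\ref{table}.

\begin{table}[b]
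\caption{\label{table}Bounds on $c$ in the error $c(\kappa/\N)^{2/3}$
as $\N/\kappa\to\infty$. Our lower bounds include single-pass beams.
Our achievable values use multiple passes, all counted in $\N$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Lower bound & Achievable\\
\hline
Real time, Refs.~\cite{bthw,bw2006} & 0.0365 & $\approx1$ (simulated)\\
Real time, classical memory & 0.536 & 0.718\\
Real time, any tracker & 0.434 & 0.718\\
\hline
Delayed, Ref.~\cite{bthw} & 0.0365 & 0.807\\
Delayed, any tracker & 0.139 & 0.377
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{model}Phase tracking at fixed photon flux}
Let
\begin{align}
\phi(t)=\phi(0)+\sqrt{\kappa}\,W(t) \pmod{2\pi},
\end{align}
where $W$ is a standard Wiener process and $\phi(0)$ is independent of
$W$ and uniform. One \emph{pass} of light through the sample applies
$\exp[i\phi(t)\hat n]$, where $\hat n$ counts the photons in the modes
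that cross it.

A \emph{tracker} chooses a time step $\delta>0$ and interrogates the
sample at the times $0,\delta,2\delta,\dots$. An interrogation is a
finite sequence of passes, interleaved with arbitrary
$\phi$-independent quantum operations and measurements, which may
depend on all earlier outcomes. Like the pulses in Ref.~\cite{bthw}, it
is taken to be so short that $\phi$ does not change during it. Its cost
is the sum of $\avg{\hat n}$ over its passes, the usual accounting for
multipass metrology \cite{higgins}. Light that does not cross the
sample, such as a local oscillator, is free. If $n(T)$ is the expected
total cost in $[0,T)$, the flux and the error are
\begin{align}
\N&=\limsup_{T\to\infty}\frac{n(T)}{T},\\
\Sigma&=\limsup_{T\to\infty}\frac1T\int_0^T dt\,
\E\,C\big(\phi(t)-\check\phi(t)\big).
\end{align}
Here $C$ is a continuous $2\pi$-periodic error measure, and the
real-time estimate $\check\phi(t)$ is a function of the outcomes up to
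time $t$. When later outcomes may also be used, we write $\Pi$ in place
of $\Sigma$.

A tracker has \emph{classical memory} if it carries only classical data
from one interrogation to the next. This class includes adaptive
homodyne detection of coherent light, and also pulses in arbitrary
states, entangled with ancillas and measured in any way. A general
tracker may keep quantum systems as well. This covers beams that are
entangled over time and collective measurements on them.

Explicit constants will refer to
\begin{align}
C(x)=2-2\cos x.\label{cosine}
\end{align}
Since $2-2\cos x\le x^2$, our lower bounds also hold for the
mean-square error. Our achievable constants are derived for the squared
error with $x$ reduced to $(-\pi,\pi]$, so they hold for both measures.

We write $\oint dx$ for $\int_{-\pi}^{\pi}dx/2\pi$, normalize densities
by $\oint dx\,p=1$, and put $\avg{f}_p=\oint dx\,pf$. For a smooth
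positive density $p$ on the circle, define
\begin{align}
s(x)&=\frac{p'(x)}{p(x)},\qquad k(a)=\frac{1}{|1-e^{ia}|^2},\\
G[p]&=\oint dx\oint da\,p(x)\,k(a)\Bk{s(x)-s(x+a)}^2.\label{G}
\end{align}
We shall see that $\kappa G[p]/2$ is exactly the flux needed to hold
the posterior density at the shape $p$.

\section{\label{cost}Minimum photon flux}
\subsection{Photon cost of a measurement}
Expand $\ln p=\sum_n u_ne^{inx}$ and form the minimum-phase spectral
factor
\begin{align}
\psi(x)=\exp\Big(\frac{u_0}{2}+\sum_{n>0}u_ne^{inx}\Big)
=\sum_{n\ge0}\psi_ne^{inx}.
\end{align}
Then $|\psi|^2=p$, and both $\psi$ and $1/\psi$ are smooth and have no
negative Fourier components. Let
\begin{align}
Q[p]=\sum_{n\ge0}n|\psi_n|^2\ge0.
\end{align}

We need a vector form of the minimum-delay property of minimum-phase
filters \cite{oppenheim}. Suppose that
$F(x)=\sum_{n\ge0}F_ne^{inx}$ takes values in a Hilbert space and
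$\|F(x)\|^2=p(x)$. Then
\begin{align}
\sum_n n\|F_n\|^2\ge Q[p].\label{minphase}
\end{align}
To prove this, note that $\Theta=F/\psi$ has unit norm at almost every
$x$ and no negative Fourier components. If $P_j$ keeps the components
$0,\dots,j$, then $P_jF=P_j(\Theta P_j\psi)$, so
$\|P_jF\|\le\|P_j\psi\|$ in $L^2$. The two sides of
Eq.~(\ref{minphase}) are $\sum_{j\ge0}(1-\|P_jF\|^2)$ and
$\sum_{j\ge0}(1-\|P_j\psi\|^2)$, and the claim follows.

Now consider a tracker with classical memory. Condition on its record,
and let $p$ be the posterior density of $\phi$ just before an
interrogation. It is smooth and positive, because it is either uniform
or has diffused for a time $\delta$. We represent $\phi$ by the angle
of a fictitious quantum rotor with wave function $\psi(\phi)$ and
angular momentum $\hat L=-i\partial_\phi$. This device comes from
quantum query complexity \cite{ambainis,lin}, where a cost measured by
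the expected number of queries has also been studied \cite{belovs}.
Every operation of the tracker commutes with the angle, so the joint
statistics of $\phi$ and the outcomes are unchanged.

Dilate the tracker's operations to isometries. They commute with
$\hat L$, while a pass gives
\begin{align}
e^{-i\phi\hat n}\hat Le^{i\phi\hat n}=\hat L+\hat n.\label{shift}
\end{align}
An interrogation of mean cost $\bar n$ therefore ends in a state with
$\hat L\ge0$ and $\avg{\hat L}=Q[p]+\bar n$. Let $F_y(\phi)$ be the
normalized state conditioned on the outcome $y$. It has no negative
Fourier components, $\|F_y(\phi)\|^2$ is the new posterior, and the
average over $y$ of its mean angular momentum is $Q[p]+\bar n$.

A time $t\in(0,\delta]$ later the posterior is $p_{y,t}$, the
convolution of $\|F_y\|^2$ with a Gaussian of variance $\kappa t$.
Regard $a\mapsto F_y(\phi-a)$ as a vector in the $L^2$ space of that
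Gaussian. Its squared norm is $p_{y,t}(\phi)$, and its Fourier
components in $\phi$ have the same norms as those of $F_y$.
Equation~(\ref{minphase}) then gives
\begin{align}
\E_y\,Q[p_{y,t}]\le Q[p]+\bar n.\label{step}
\end{align}
On average, each photon pass raises $Q$ by at most one.

\subsection{Effect of diffusion}
Since ${\rm Re}(-i\psi'/\psi)=\frac12\sum_n|n|u_ne^{inx}$ and
$\oint da\,k(a)(1-\cos na)=|n|/2$, we have
\begin{align}
Q[p]=\oint da\,k(a)\oint dx\,p(x)\ln\frac{p(x)}{p(x+a)}.
\label{carleson}
\end{align}
This is Carleson's formula for the Dirichlet integral of an outer
function \cite{carleson}. Write $p_a(x)=p(x+a)$ and $s_a(x)=s(x+a)$.
Between interrogations, $p$ and $p_a$ both obey
$\partial_tp=\kappa p''/2$. Integration by parts gives the relative de
Bruijn identity \cite{verdu},
\begin{align}
\frac{d}{dt}\oint dx\,p\ln\frac{p}{p_a}
&=\frac\kappa2\oint dx\Big(p''\ln\frac{p}{p_a}-\frac{p}{p_a}p_a''\Big)
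\nonumber\\
&=-\frac\kappa2\oint dx\,p\,(s-s_a)^2.
\end{align}
The right-hand side is $O(a^2)$, locally uniformly in $t>0$, so we may
differentiate Eq.~(\ref{carleson}) under the integral:
\begin{align}
\frac{dQ}{dt}=-\frac\kappa2G[p].\label{decay}
\end{align}

Insert $Q[p_{y,t}]=Q[p_{y,\delta}]
+(\kappa/2)\int_t^\delta d\tau\,G[p_{y,\tau}]$ in Eq.~(\ref{step}), let
$t\to0$ by monotone convergence, and sum over interrogations. The
initial value of $Q$ is zero and the final value is nonnegative. For
$T$ a multiple of $\delta$ we obtain
\begin{align}
n(T)\ge\frac\kappa2\int_0^Tdt\,\E\,G[p_t],\label{fluxbound}
\end{align}
where $p_t$ is the posterior at time $t$.

For $\mu\ge0$ define
\begin{align}
\Lambda(\mu)=\inf_p\BK{\avg{C}_p+\frac{\mu\kappa}{2}G[p]},
\end{align}
with the infimum over smooth positive densities. Given the record, the
error $\phi-\check\phi$ has a translate of $p_t$ as its density, and
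$G$ is invariant under translation. Equation~(\ref{fluxbound}) thus
implies that every tracker with classical memory obeys
\begin{align}
\Sigma+\mu\N\ge\Lambda(\mu)\qquad\text{for all }\mu\ge0.
\label{converse}
\end{align}

\section{\label{design}Phase-locked loop design}
\subsection{\label{multipass}Multipass phase detector}
We now build a loop whose error density is a prescribed $p$. It is
enough to take $\ln p$ to be a trigonometric polynomial, because
$\avg{C}_p$ and $G[p]$ are continuous under $C^2$ approximation of
$\ln p$. Let $x=\phi-\check\phi$ and $z=e^{ix}$, and write
\begin{align}
s(x)=h(z)+h(z)^*,\qquad h(z)=\sum_{n=1}^dh_nz^n.
\end{align}

Each interrogation starts with one mode in the vacuum. For
$j=d,d-1,\dots,1$, displace the mode by $\sqrt{\kappa\delta}\,h_j$,
send it through the sample, and shift its phase by $-\check\phi$. The
mode stays in a coherent state. Its amplitude on entering the pass
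labeled $j$ is $\sqrt{\kappa\delta}\,A_j(z)$, where
\begin{align}
A_j(z)=\sum_{n\ge j}h_nz^{n-j},
\end{align}
and its final amplitude is $\sqrt{\kappa\delta}\,h(z)$. Homodyne
detection of $\hat a+\hat a^\dagger$ yields an outcome $Y$ that is
Gaussian with mean $\sqrt{\kappa\delta}\,s(x)$ and unit variance. The
loop is closed by the update
\begin{align}
\check\phi\to\check\phi-\sqrt{\kappa\delta}\,Y.
\end{align}

Including the diffusion of $\phi$, one step adds to $x$ the drift
$\kappa\delta s(x)$ and a Gaussian of variance $2\kappa\delta$. This
Markov chain on the circle has a positive continuous transition
density, so it converges to a unique stationary law. As $\delta\to0$,
the chain converges to the diffusion with generator
\begin{align}
\mathcal{A}=\kappa\bk{\partial_x^2+s\,\partial_x}
=\frac{\kappa}{p}\,\partial_x\,p\,\partial_x.\label{generator}
\end{align}
By Taylor expansion, any limit of the stationary laws gives
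$\mathcal Af$ zero mean for all smooth $f$. The only such law is $p$.
Hence $\Sigma\to\avg{C}_p$.

The cost per unit time at error $x$ is $\kappa\sum_j|A_j(z)|^2$. To
evaluate it, put $z_a=e^{i(x+a)}$ and $\Delta=h(z_a)-h(z)$, so that
\begin{align}
\frac{\Delta}{z_a-z}=\sum_jA_j(z)z_a^{j-1},\qquad
k(a)=\frac{-zz_a}{(z_a-z)^2}.
\end{align}
Parseval's theorem gives $\oint da\,k|\Delta|^2=\sum_j|A_j|^2$, a
quantity known as the local Dirichlet integral of $h$ \cite{richter}.
Also $\oint da\,k\Delta^2=0$, since $k\Delta^2$ is a polynomial in
$z_a$ without a constant term. As $s(x+a)-s(x)=\Delta+\Delta^*$,
\begin{align}
\sum_j|A_j(z)|^2=\frac12\oint da\,k(a)\Bk{s(x)-s(x+a)}^2.
\end{align}
Averaging over $p$ shows that the flux of the loop tends to
\begin{align}
\N=\frac\kappa2G[p],\label{loopflux}
\end{align}
which is the rate required by Eq.~(\ref{fluxbound}).

\subsection{Exact optimum}
A tracker can select one of several loops at random at $t=0$. It can
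therefore approach any point in the convex hull of the pairs
$(\kappa G[p]/2,\avg{C}_p)$. The infimum of the error over the points
of this hull with flux at most $\N$ is a finite, convex, nonincreasing
function of $\N\ge0$. For $\N>0$ it is continuous, so a vanishing
excess of flux does not matter, and it equals the supremum of its
supporting lines $\Lambda(\mu)-\mu\N$. Together with
Eq.~(\ref{converse}), this proves our main result.

\emph{For every continuous periodic $C$ and every $\N>0$, the infimum
of the real-time error over all trackers with classical memory and flux
at most $\N$ is}
\begin{align}
\Sigma_{\min}=\sup_{\mu\ge0}\,\inf_p
\BK{\avg{C}_p+\mu\Big(\frac\kappa2G[p]-\N\Big)}.\label{main}
\end{align}
\emph{It is approached by a random choice among the coherent-light
homodyne loops of Sec.~\ref{multipass}.}

Within this class, nonclassical probes, entangled ancillas, and
canonical phase measurements bring no advantage over these loops. Nor
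does the storage of a full posterior density \cite{pope}, since each
loop stores a single angle.

\subsection{\label{examples}Single-pass and cavity loops}
For one pass, take $p\propto\exp(\rho\cos x)$. Then $h=i\rho z/2$ and
$\N=\kappa\rho^2/4$. The loop gain is $\kappa\rho=2\sqrt{\kappa\N}$,
and for large $\rho$ the error is $1/\rho=(\kappa/\N)^{1/2}/2$. This is
the steady-state Kalman-Bucy loop of Ref.~\cite{tsl}, with the familiar
Tikhonov error density \cite{viterbi}.

A better choice at high flux is
\begin{align}
p(x)\propto|1-rz|^{-2m},\qquad h(z)=\frac{imrz}{1-rz},\label{cavity}
\end{align}
with $0<r<1$ and $m>3/2$. Here $A_j=imr^j/(1-rz)$, so
\begin{align}
\kappa\sum_j|A_j|^2=\frac{\kappa m^2r^2}{(1-r^2)|1-rz|^2}.
\label{circ}
\end{align}

This phase detector is an ordinary resonator, a device long used in
place of discrete multiple passes (see, e.g., Ref.~\cite{nimmrichter}).
Put the sample and the phase shifter in a lossless ring cavity whose
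coupler has amplitude reflectivity $r$ and whose storage time is
negligible. For an input amplitude $\alpha$, the circulating amplitude
is $\sqrt{1-r^2}\,\alpha/(1-rz)$, and the output is
$-r\alpha+(1-r^2)\alpha z/(1-rz)$. With
$\alpha=i\sqrt\kappa\,mr/(1-r^2)$, the circulating flux is
Eq.~(\ref{circ}). The output is $\sqrt\kappa\,h(z)$ plus an imaginary
constant, which the homodyne detector does not register.

Let $\epsilon=1-r\to0$. Since $|1-rz|^2=\epsilon^2+4r\sin^2(x/2)$, the
density of $X=x/\epsilon$ tends to a multiple of $(1+X^2)^{-m}$. For
the latter, the means of $X^2$, $1/(1+X^2)$, and $X^2/(1+X^2)^2$ are
$1/(2m-3)$, $(2m-1)/(2m)$, and $(2m-1)/[4m(m+1)]$. Dominated
convergence gives
\begin{align}
\avg{x^2}_p&\sim\frac{\epsilon^2}{2m-3},\qquad
\N\sim\frac{\kappa m(2m-1)}{4\epsilon^3},\label{moments}\\
J&\equiv\avg{s^2}_p\sim\frac{m(2m-1)}{(m+1)\epsilon^2}.\label{J}
\end{align}
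For $m=5$,
\begin{align}
\Sigma\sim\frac17\bk{\frac{45\kappa}{4\N}}^{2/3}
<0.718\bk{\frac\kappa\N}^{2/3}.\label{filterupper}
\end{align}

\subsection{Closed-form lower bound}
To bound Eq.~(\ref{main}) from below, we compare $G[p]$ with the Fisher
information $J=\avg{s^2}_p$ of an arbitrary nonuniform $p$. Let
$K(a)=\sum_nK_ne^{ina}$ be a real even trigonometric polynomial with
$K_0=1$. Then
\begin{align}
J=\oint dx\oint da\,p\,(s-s_a)\Bk{s(x)K(a)-K'(a)}.
\end{align}
The term in $s$ gives $J$. The term in $s_a$ vanishes, because at fixed
$y=x+a$ its coefficient is $-\partial_x[p(x)K(y-x)]$.

Apply the Cauchy-Schwarz inequality, $\avg{s}_p=0$, and Parseval's
theorem. With $D_n=K_{n-1}-K_n$,
\begin{align}
J^2&\le G\oint da\,|1-e^{ia}|^2\bk{JK^2+K'^2}\nonumber\\
&=2G\sum_{n\ge1}\BK{JD_n^2+[nK_n-(n-1)K_{n-1}]^2}\nonumber\\
&=2G\sum_{n\ge1}[J+n(n-1)]D_n^2.
\end{align}
In the last step we dropped the telescoping sum of
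$nK_n^2-(n-1)K_{n-1}^2$. The only constraint on the finitely many
nonzero $D_n$ is $\sum_nD_n=1$. The infimum of the last sum is
therefore the reciprocal of $\sum_{n\ge1}1/[J+n(n-1)]$. Moreover,
\begin{align}
\frac{\sqrt J}{J+n(n-1)}\ge
\arctan\frac{n}{\sqrt J}-\arctan\frac{n-1}{\sqrt J},
\end{align}
since the right-hand side is the arctangent of the left. Summing over
$n$, we find
\begin{align}
G[p]\ge\frac\pi4J^{3/2}.\label{GJ}
\end{align}

Next, $S\equiv\avg{\cos x}_p=-\avg{s\sin x}_p$, so $S^2\le J(1-S^2)$
and $S\le[J/(1+J)]^{1/2}$. With Eq.~(\ref{GJ}), this bounds $S$ by a
concave increasing function of $G$, and such a bound is preserved under
convex combinations. For the error measure (\ref{cosine}) and every
flux, we conclude that
\begin{align}
\Sigma_{\min}\ge2-2\Bk{1+\bk{\frac{\pi\kappa}{8\N}}^{2/3}}^{-1/2}.
\label{closed}
\end{align}
At high flux the constant is $(\pi/8)^{2/3}>0.536$.

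\section{\label{smooth}Smoothing}
\subsection{Time reversal of the loop}
In the limit $\delta\to0$ the loop obeys
\begin{align}
d\check\phi=-\kappa s(x)\,dt+\sqrt\kappa\,dB,
\end{align}
where the shot noise $B$ is a Wiener process independent of $W$.
Consider the steady state. The error $x$ is driven by $W-B$, so it is
independent of $M=W+B$, and
\begin{align}
2\,d\phi&=dx-\kappa s(x)\,dt+\sqrt\kappa\,dM,\\
2\,d\check\phi&=-dx-\kappa s(x)\,dt+\sqrt\kappa\,dM.
\end{align}
The generator (\ref{generator}) is self-adjoint in $L^2(p)$, so the
substitution $x(t)\to x(-t)$, $M(t)\to-M(-t)$ preserves the joint law.
It turns the increment of $\check\phi$ over $[t_1,t_2]$ into the
increment of $\phi$ over $[-t_2,-t_1]$. This is the reversal argument
behind the Brownian versions of Burke's theorem \cite{oconnell}.

It follows that $\check\phi$ is itself a Wiener process of rate
$\kappa$. Also, because $x(t)$ is independent of the future increments
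of $\phi$, it is independent of the past increments of $\check\phi$,
which make up the homodyne record. The conditional error density is
thus exactly $p$ for every record. In particular, the linear loop of
Refs.~\cite{bw2002,tsl} is in steady state the exact Bayesian filter
for its own record, even below threshold.

\subsection{Post-loop filter}
We apply the exponential post-loop filter of Ref.~\cite{tsl} to the
cavity loop,
\begin{align}
\widetilde\phi(t)=\check\phi(t)+\zeta,\qquad
\zeta=\int_0^\infty e^{-\gamma\tau}d\check\phi(t+\tau),
\end{align}
with $\gamma=\kappa J$. The discrete loops approach the error computed
below, since they converge in law on finite intervals, the tail of the
filter is uniformly small, and $C$ is bounded and continuous.

The smoothing error is at most $\E(x-\zeta)^2$, with $x\in(-\pi,\pi]$.
Since $\check\phi$ is a Wiener process,
$\E\zeta^2=\kappa/(2\gamma)=1/(2J)$. For the cross term, let
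$\chi=\sin x$, and use the inner product and norm of $L^2(p)$. Then
$\|\chi\|=O(\epsilon)$, $\|x-\chi\|=o(\epsilon)$, and
\begin{align}
\E(\chi\zeta)=-\big(\chi,(\gamma-\mathcal A)^{-1}\kappa s\big).
\end{align}
We have $\kappa s-\mathcal A\chi=\kappa[s(1-\cos x)+\sin x]$. For the
density (\ref{cavity}) its modulus is at most $\kappa(m+1)|\chi|$.
Replacing $\kappa s$ by $\mathcal A\chi$ therefore changes the cross
term by at most $\kappa(m+1)\|\chi\|^2/\gamma=O(\epsilon^4)$.

Let $\nu$ be the spectral measure of $-\mathcal A$ in the vector
$\chi$. Its first two moments are
$\nu_1=\kappa\avg{\cos^2x}_p\sim\kappa$ and
$\nu_2=\|\mathcal A\chi\|^2\sim\kappa^2J$. By the Cauchy-Schwarz
inequality, the modified cross term obeys
\begin{align}
\int\frac{\omega\,d\nu(\omega)}{\omega+\gamma}
\ge\frac{\nu_1^2}{\nu_2+\gamma\nu_1}\sim\frac1{2J}.
\end{align}
Hence $\Pi\le\avg{x^2}_p-1/(2J)+o(\epsilon^2)$. With $m=6$,
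Eqs.~(\ref{moments}) and (\ref{J}) give
\begin{align}
\Pi\le\Bk{\frac{23}{396}+o(1)}\bk{\frac{33\kappa}{2\N}}^{2/3},
\end{align}
which is below $0.377(\kappa/\N)^{2/3}$ at high flux.

\section{\label{memory}Trackers with quantum memory}
With quantum memory, a posterior density no longer describes all that
the tracker holds, and Sec.~\ref{cost} does not apply. We keep the
rotor and work with the distribution of its angular momentum. The error
measure in this section is Eq.~(\ref{cosine}).

\subsection{An uncertainty relation}
Fix real numbers $\check\phi$, $\check L$, and $\sigma>0$, and put
$\lambda=(L-\check L)/\sigma$. For a real function $w$, let
$w_\pm=w(\lambda\pm1/2\sigma)$ and
\begin{align}
t_L=\frac{w_+}{\sigma}+\sqrt{1+\frac{w_+^2}{\sigma^2}}.
\end{align}
If $P_L$ is the distribution of $\hat L$ in any state, then
\begin{align}
2\avg{\cos(\phi-\check\phi)}&\le2\sum_L\sqrt{P_LP_{L+1}}\nonumber\\
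&\le\sum_LP_L\bk{t_L+t_{L-1}^{-1}},\\
t_L+t_{L-1}^{-1}&\le2+\frac{w_+-w_-}{\sigma}
+\frac{w_+^2+w_-^2}{2\sigma^2}.
\end{align}
The same holds with integrals if $L$ is continuous.

Let $q=w'+w^2$, and let a bar denote the average of a function over a
centered window of width $1/\sigma$. If $(w^2)'$ is Lipschitz, the
error bound for the trapezoidal rule yields
\begin{align}
\avg{C(\phi-\check\phi)}\ge-\frac{\avg{\bar q(\lambda)}}{\sigma^2}
-O(\sigma^{-4}),\label{uncertainty}
\end{align}
with a remainder that depends only on $w$.

We choose $w$ to be the logarithmic derivative of a Gaussian joined to
an Airy function, the latter being optimal for a constant phase
\cite{bandilla}. With $Z=\Ai'/\Ai$, $b>0$, and $\xi_0$ to the right of
all zeros of $\Ai$, set $\lambda_0=-2b^{1/3}Z(\xi_0)$ and
\begin{align}
w&=\begin{cases}-\lambda/2,&\lambda<\lambda_0,\\
b^{1/3}Z\big(\xi_0+b^{1/3}(\lambda-\lambda_0)\big),&
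\lambda\ge\lambda_0,\end{cases}\\
q&=\begin{cases}\lambda^2/4-1/2,&\lambda<\lambda_0,\\
b^{2/3}\xi_0+b(\lambda-\lambda_0),&\lambda>\lambda_0.\end{cases}
\label{q}
\end{align}
Equation~(\ref{q}) follows from $Z'+Z^2=\xi$. The function $w$ is
continuous, and $(Z^2)''=-Z'''$ tends to zero at infinity. Thus
$(w^2)'$ is Lipschitz if either $w(\lambda_0)=0$ or $q$ is continuous.
We use these two cases in turn.

\subsection{Filtering errors}
Start the rotor at $L=0$, which makes $\phi(0)$ uniform. Between
interrogations, let the joint state evolve by
$d\hat\varrho/dt=-(\kappa/2)[\hat L,[\hat L,\hat\varrho]]$. Its blocks
that are diagonal in $\phi$ then obey the diffusion equation, so the
statistics of the original problem are reproduced for any tracker.

This evolution is also the back-action of a continuous measurement of
$\hat L$ with record $dY=L\,dt+dB/(2\sqrt\kappa)$ \cite{caves}. We give
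that record to a fictitious observer who never communicates with the
tracker. A related use of the environment appears in the analysis of a
static phase under dephasing \cite{escher}. The observer runs the
filter
\begin{align}
d\check L=\Gamma(dY-\check L\,dt),\qquad\Gamma=8\kappa\sigma^2,
\end{align}
from $\check L=0$. The measurement is diagonal in $L$, so between
interrogations the distribution of $\lambda=(L-\check L)/\sigma$
evolves as for an Ornstein-Uhlenbeck process with generator
$\Gamma(\partial_\lambda^2-\lambda\partial_\lambda)$.

Take a twice continuously differentiable $f$ with $f'\le b$, such that
$f$ and $\lambda f'-f''$ are bounded below. By Eq.~(\ref{shift}), a
pass raises $\E f(\lambda)$ by at most $b\avg{\hat n}/\sigma$. The
tracker's other operations do not change it. It\^o's formula and
Fatou's lemma then give
\begin{align}
\Gamma\int_0^Tdt\,\E(\lambda f'-f'')
\le\frac{b\,n(T)}{\sigma}+f(0)-\inf f.\label{balance}
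\end{align}

Let $\xi_0=-1.01879\ldots$ be the first zero of $\Ai'$ \cite{as}, so
that $\lambda_0=0$ and $w(0)=0$. Determine $b$ and $\beta$ from
\begin{align}
\beta=-b^{2/3}\xi_0,\qquad b=\sqrt{\pi/2}\,(1/4-\beta),
\end{align}
which gives $b\approx0.07875$ and $\beta\approx0.18717$. Define
$g(\lambda)=b$ for $\lambda\ge0$, and for $\lambda<0$
\begin{align}
g=\frac\lambda4+\Big(\frac14-\beta\Big)R,\qquad
R=\int_0^\infty du\,e^{\lambda u-u^2/2}.
\end{align}
We have $R(0)=\sqrt{\pi/2}$, $R'=\lambda R+1$, and $0<R'\le1$ for
$\lambda\le0$. Hence $g$ is Lipschitz, $g\le b$, and
\begin{align}
\lambda g-g'=q+\beta\qquad(\lambda\ne0).
\end{align}

The choice $f'=\bar g$ meets all the conditions on $f$. Because $g$ is
Lipschitz, $\lambda f'-f''=\bar q+\beta+O(\sigma^{-2})$ uniformly in
$\lambda$. Apply Eq.~(\ref{uncertainty}) to the state conditioned on
the records of both tracker and observer, average over records and
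time, and use Eq.~(\ref{balance}). The result is
\begin{align}
\Sigma\ge\frac{\beta}{\sigma^2}-\frac{b\N}{8\kappa\sigma^5}
-O(\sigma^{-4}).
\end{align}
Setting $\sigma^3=5b\N/(16\beta\kappa)$, we find that \emph{every}
real-time tracker obeys
\begin{align}
\Sigma\ge\frac{3\beta}{5}\bk{\frac{16\beta\kappa}{5b\N}}^{2/3}
-O\big((\kappa/\N)^{4/3}\big).\label{filterlower}
\end{align}
The coefficient of $(\kappa/\N)^{2/3}$ exceeds $0.434$.

\subsection{Smoothing errors}
For delayed estimates we can allow any Gaussian phase process, with or
without an independent offset. This includes the state-variable models
of Ref.~\cite{tsl}. As in Ref.~\cite{bthw}, we single out one direction
in the space of waveforms. Choose $v(t)\ge0$ with $v(t_0)=1$, and let
$4\sigma^2$ be its squared norm with respect to the inverse prior
covariance. Then
\begin{align}
\phi(t)=\theta v(t)+\phi_\perp(t),
\end{align}
where $\theta$ is Gaussian with variance $1/(4\sigma^2)$ and is
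independent of $\phi_\perp$.

Condition on $\phi_\perp$, and represent $\theta$ by a register whose
wave function is the square root of its density. If $L$ is the
conjugate momentum, $\lambda=L/\sigma$ is initially a standard normal
variable. A pass at time $t$ raises $L$ by $v(t)\hat n\ge0$. Let $n_v$
be the expected sum of these increments over the whole record.

Choose $q$ to be continuous, which requires
$b^{2/3}=1/\{2[Z(\xi_0)^2-\xi_0]\}$, and take $\xi_0=-1.6$. The
tabulated values $\Ai(\xi_0)=0.429863$ and $\Ai'(\xi_0)=0.378542$
\cite{as} give $b\approx0.09657$ and $\lambda_0\approx-0.80802$. Now
$q'\le b$ everywhere, so the passes raise $\E\bar q$ by at most
$bn_v/\sigma$. Its initial value is $-\beta+O(\sigma^{-2})$, where
$-\beta$ now denotes the standard normal mean of $q$. In terms of the
standard normal density $\varphi_0$ and distribution function $\Phi_0$
at $\lambda_0$,
\begin{align}
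\beta&=-b^{2/3}\xi_0-b\Bk{\varphi_0-\lambda_0(1-\Phi_0)}\nonumber\\
&\quad-\tfrac14\Bk{(1-\lambda_0^2)\Phi_0-\lambda_0\varphi_0}
\approx0.1710.
\end{align}
Applying Eq.~(\ref{uncertainty}) to $\theta$, conditioned on the final
estimate, we obtain for every tracker
\begin{align}
\E\,C\big(\phi(t_0)-\widetilde\phi(t_0)\big)
\ge\frac{\beta}{\sigma^2}-\frac{bn_v}{\sigma^3}-O(\sigma^{-4}).
\label{general}
\end{align}

For the Wiener phase, take $v=(1-|t-t_0|/\tau)^2$ for $|t-t_0|<\tau$
and zero elsewhere, with $t_0>\tau$. Then
$4\sigma^2=\int dt\,\dot v^2/\kappa=8/(3\kappa\tau)$. The average of
$n_v$ over $t_0$ is at most $2\N\tau/3=4\N/(9\kappa\sigma^2)$. With
$\sigma^3=10b\N/(9\beta\kappa)$,
\begin{align}
\Pi\ge\frac{3\beta}{5}\bk{\frac{9\beta\kappa}{10b\N}}^{2/3}
-O\big((\kappa/\N)^{4/3}\big).
\end{align}
The coefficient of $(\kappa/\N)^{2/3}$ exceeds $0.139$.

Equation~(\ref{general}) also improves the bounds for other spectra.
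For power-law spectra, Ref.~\cite{bthw} uses a nonnegative $v$ with
$n_v\approx0.551\sigma$ in our notation, and obtains
$11\pi/(840\sigma^2)\approx0.0411/\sigma^2$. For the same $v$, the
leading terms of Eq.~(\ref{general}) exceed $0.117/\sigma^2$. The
high-flux constant therefore rises by a factor of more than 2.8 for
every spectral exponent treated there, and the bound now permits
feedback onto the probe.

\subsection{Discussion}
The exact formula (\ref{main}) concerns real-time estimates and
classical memory. We have not solved its variational problem in closed
form, and Eqs.~(\ref{filterupper}) and (\ref{closed}) locate its
high-flux value only within a factor of 1.34. We also leave open
whether quantum memory, for example in the form of finite-bandwidth
squeezing, lowers the error. By Eq.~(\ref{filterlower}), no strategy
can improve on the cavity loop at high flux by more than a factor of
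1.66.

Our loops rely on multiple passes and on feedback to a phase shifter in
the probe path. If the beam must be prepared in advance and cross the
sample once, our lower bounds still hold, but we claim no new
achievable value. We have also assumed a lossless sample and negligible
transit times. For the cavity loop, we expect these idealizations to be
adequate when the round-trip loss is small compared with
$\epsilon\propto(\kappa/\N)^{1/3}$ and the storage time is small
compared with the loop response time, of order $\epsilon^2/\kappa$. At
fixed loss and sufficiently high flux, the bounds of Ref.~\cite{roda}
take over.

\section{Conclusion}
The mean angular momentum of the minimum-phase factor of the posterior
measures how many photon passes have been invested in knowledge of a
phase. Diffusion removes it at the rate $\kappa G[p]/2$, and a
multipass homodyne loop restores it without waste. This determines the
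optimal trade-off between flux and real-time error for all trackers
with classical memory. It also shows that the phase-locked loop remains
an optimal architecture outside the linear regime, provided that its
sinusoidal phase detector is replaced by one matched to the desired
error density. Exact solutions for smoothing, for quantum memory, and
for higher-order phase processes remain to be found.

\end{document}
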